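\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\rm (\alph*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Regularity for nonlinear systems of SPDEs\\ without Moser iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Breit's interior regularity theorems for the system
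\[
du=\Div S(\nabla u)\,dt+\Phi(u)\,dW_t ,
\]
where $S$ has $p$-growth and $\Phi$ is Lipschitz. Both theorems come from one
application each of the same estimate for convex functionals of $u$ and its
difference quotients. A quadratic functional gives the second-order estimate.
Under Uhlenbeck structure, a functional of Bernstein type gives
\[
\E\Big[\sup_{t\in[0,T]}\int_{G'}|\nabla u(t)|^q\,dx\Big]
\le c\,\E\big[1+\|u_0\|_{W^{1,q}}^q\big]
\]
directly for each $q\ge2$. The equation is not regularized and no iteration is
used. The earlier restriction $p>2-\frac4d$ is not needed.
\end{abstract}

\section{Introduction}

Let $G\subset\R^d$ be open and bounded, let $T>0$, and put $\Q=(0,T)\times G$.
This note concerns the interior regularity of solutions $u:\Q\to\R^D$ of
\begin{equation}\label{eq:spde}
\begin{cases}
du=\Div S(\nabla u)\,dt+\Phi(u)\,dW_t,\\
u(0)=u_0,
\end{cases}
\end{equation}
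with zero boundary values. The model nonlinearity is
$S(\xi)=(1+|\xi|)^{p-2}\xi$ with $1<p<\infty$. The noise is given by a
cylindrical Wiener process $W$ and a Lipschitz superposition operator $\Phi$.
The precise assumptions are in Section~\ref{sec:frame}.

Weak solutions are provided by the variational theory \cite{Pa,KR,PR}. The
following work on their regularity is closest to ours.
\begin{itemize}
\item Breit \cite{Br} proved local second-order estimates for all $p>1$. Under
Uhlenbeck structure and for $p>2-\frac4d$, he also proved local integrability
of $\nabla u$ to every power. He reaches the case $p<2$ by vanishing viscosity
and a monotonicity argument. For higher integrability he first bounds all
moments of the energy, then all $L^q$-norms of $u$, and then runs a Moser
iteration with a parabolic interpolation at each step.
\item Gess \cite{Ge} used the gradient flow structure to construct strong
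solutions for $p\ge2$, and Wichmann \cite{Wi} studied their time regularity.
Beck and Flandoli \cite{BF} obtained H\"older continuity for a class of systems
with quadratic growth.
\item Without noise, bounded solutions have locally $q$-integrable gradients
for all $q<\infty$ even if $p$ is close to $1$; see \cite{Ch},
\cite[Ch.~VIII, Lemma~4.1]{DB} and \cite[Section~3]{BDGLS}. There the error
caused by the cut-off function is controlled in terms of $u$ by an integration
by parts.
\end{itemize}
We prove the two theorems of \cite{Br}, the second in a stronger form. Both
statements hold for every $p\in(1,\infty)$ and every $G'\Subset G$.
\begin{itemize}
\item There is a unique weak solution, it is strong, and with
$F(\xi)=(1+|\xi|)^{\frac{p-2}2}\xi$ we have
\begin{equation}\label{eq:A}
\E\bigg[\sup_{t\in[0,T]}\int_{G'}|\nabla u(t)|^2\,dx
+\int_0^T\!\!\int_{G'}|\nabla F(\nabla u)|^2\,dx\,dt\bigg]<\infty
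\end{equation}
(Theorem~\ref{thm:A}).
\item If $D=1$ or $S(\xi)=\nu(|\xi|)\xi$, then for each $q\ge2$
\begin{equation}\label{eq:B}
\E\bigg[\sup_{t\in[0,T]}\int_{G'}|\nabla u(t)|^q\,dx\bigg]
\le c\,\E\Big[1+\|u_0\|_{W^{1,q}(G)}^q\Big]
\end{equation}
(Theorem~\ref{thm:B}).
\end{itemize}
The reason for \eqref{eq:B} is the following. If the cut-off function $\eta$
has small gradient and $N$ is large, then the drift in \eqref{eq:spde} cannot
increase
\begin{equation}\label{eq:lyap}
\int_G\Big\{\big(1+|u|^2+\eta^2|\nabla u|^2\big)^{q/2}
+N\big(1+|u|^2\big)^{q/2}\Big\}\,dx .
\end{equation}
Indeed, the dissipation produced by $|u|^2$ absorbs the cut-off error
pointwise, because both carry the same weight $(1+|\nabla u|)^{p-2}$. The
contribution of the noise is bounded by a multiple of \eqref{eq:lyap}, so
Gronwall's lemma applies.

\begin{remark}
\begin{enumerate}
\item Compared with \cite{Br}, estimate \eqref{eq:B} has a supremum in time, has
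no restriction on $p$, and uses only the $q$-th moment of $u_0$ in $W^{1,q}$.
\item The auxiliary function $|u|^2+\eta^2|\nabla u|^2$ is that of Bernstein's
classical method; see \cite{GL} for integral versions of the method. The idea
of paying for the cut-off with $u$ was suggested by the deterministic results
above. We have not found the monotonicity of \eqref{eq:lyap} for systems in the
literature.
\item Several other ingredients are known. Applying It\^o's formula to
difference quotients and to truncated powers is the strategy of \cite{Br}. The
integration by parts used for $p<2$ is due to Acerbi and Fusco \cite{AF}. The
sign condition \eqref{eq:sign} goes back to Uhlenbeck \cite{Uh}. Inequality
\eqref{eq:three} is a case of Young's inequality for shifted $N$-functions
\cite{DE}. Inequality \eqref{eq:ito} is a one-sided form of It\^o's formula
from \cite{Pa}, which we prove by the usual time discretization, as in
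\cite{PR}.
\end{enumerate}
\end{remark}

Section~\ref{sec:frame} contains the setting and all the stochastic calculus.
We prove \eqref{eq:A} in Section~\ref{sec:A} and \eqref{eq:B} in
Section~\ref{sec:B}. No result of \cite{Br} and no regularity theorem for
deterministic systems is used.

\section{Probability framework}\label{sec:frame}

Let $(\Omega,\F,(\F_t),\p)$ be a filtered probability space satisfying the usual
conditions. Let $W=\sum_k\beta_k\mathbf e_k$, where $(\mathbf e_k)$ is an
orthonormal basis of a separable Hilbert space $U$ and the $\beta_k$ are
independent $(\F_t)$-Brownian motions. We assume that
$\Phi(v)\mathbf e_k=g_k(\cdot,v(\cdot))$, where $g_k\in C^1(G\times\R^D;\R^D)$ and
\begin{equation}\label{eq:phi}
\sum_k\big(|g_k(x,a)|^2+|\nabla_xg_k(x,a)|^2\big)\le c\,(1+|a|^2),\qquad
\sum_k|\nabla_ag_k(x,a)|^2\le c .
\end{equation}
The map $S:\R^{d\times D}\to\R^{d\times D}$ is of class $C^1$, and for some
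$p\in(1,\infty)$ and $\lambda,\Lambda>0$
\begin{equation}\label{eq:S}
DS(\xi)(\zeta,\zeta)\ge\lambda(1+|\xi|)^{p-2}|\zeta|^2,\qquad
|DS(\xi)|\le\Lambda(1+|\xi|)^{p-2}.
\end{equation}
These are the hypotheses of \cite{Br}.\footnote{In \cite{Br} the upper bound is
displayed for $DS(\xi)(\zeta,\zeta)$ and used as a bound for the bilinear form
$DS(\xi)$, which is how we state it. The two readings agree when $DS$ is
symmetric, in particular under Uhlenbeck structure.} Subtracting a constant, we
may assume $S(0)=0$.

We recall some elementary consequences of \eqref{eq:S}. Put $\mu=1+|\xi|+|\xi'|$,
and write $\sim$ for equivalence up to constants. For $a>-1$ one has
$\int_0^1(1+|\xi+\theta(\xi'-\xi)|)^a\,d\theta\sim\mu^a$, see \cite{AF,GM}. Also,
$F$ is a $C^1$-diffeomorphism, and $DF(\xi)$ is symmetric with eigenvalues
$\sim(1+|\xi|)^{\frac{p-2}2}$. Integration along the segment from $\xi$ to $\xi'$
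therefore gives
\begin{equation}\label{eq:SF}
\begin{gathered}
|F(\xi')-F(\xi)|\sim\mu^{\frac{p-2}2}|\xi'-\xi|,\qquad
|S(\xi')-S(\xi)|\le c\,\mu^{p-2}|\xi'-\xi|,\\
\big(S(\xi')-S(\xi)\big):(\xi'-\xi)\ge c^{-1}\mu^{p-2}|\xi'-\xi|^2 .
\end{gathered}
\end{equation}
The function $f(t)=(1+|\xi|+t)^{p-2}t$ is increasing, so
$f(t)t'\le f(t)t+f(t')t'$. Since $\mu\sim1+|\xi|+|\xi'-\xi|$, this yields
\begin{equation}\label{eq:three}
|S(\xi')-S(\xi)|\,|\xi''-\xi|
\le c\,|F(\xi')-F(\xi)|^2+c\,|F(\xi'')-F(\xi)|^2 .
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{eq:spde} is a progressively measurable process
\[
u\in L^2(\Omega;L^\infty(0,T;L^2(G)))\cap L^p(\Omega;L^p(0,T;\mathring W^{1,p}(G)))
\]
such that the identity
\begin{equation}\label{eq:int}
u(t)=u_0+\int_0^t\Div S(\nabla u)\,d\sigma+\int_0^t\Phi(u)\,dW_\sigma,
\end{equation}
tested with any $\varphi\in C_0^\infty(G)$, holds a.s.\ for a.e.\ $t$. It is a
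\emph{strong solution} if, in addition,
$\Div S(\nabla u)\in L^1(\Omega;L^1_{loc}(\Q))$ and \eqref{eq:int} holds a.e.\ in
$\Omega\times\Q$.
\end{definition}

Existence and uniqueness follow for all $p>1$ from the standard theory, if one
works in
\[
V=\mathring W^{1,p}(G)\cap L^2(G),\qquad \|v\|_V=\|\nabla v\|_p+\|v\|_2 .
\]
This choice is well known, see e.g.\ \cite{Ge,SZ}. The space $V$ is separable and
reflexive, and a truncation argument shows that $C_0^\infty(G)$ is dense in it.
Thus $V\subset L^2(G)\subset V^*$ is a Gelfand triple. The operator
$Av=\Div S(\nabla v)$ is continuous from $V$ to $V^*$, $-A$ is monotone, and
\[
\|Av\|_{V^*}\le c\,(1+\|v\|_V^{p-1}),\qquad
\langle Av,v\rangle\le c\,(1+\|v\|_2^2)-c^{-1}\|v\|_V^p .
\]
The last bound uses Poincar\'e's inequality if $p>2$, and
$\|v\|_2^p\le1+\|v\|_2^2$ if $p\le2$. Moreover, $\Phi$ is Lipschitz from $L^2(G)$
to the Hilbert--Schmidt operators $U\to L^2(G)$. Under these conditions the
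Krylov--Rozovskii theorem \cite[Theorem~4.2.4]{PR} gives, for each
$u_0\in L^2(\Omega,\F_0;L^2(G))$, a unique adapted process
\begin{equation}\label{eq:class}
u\in L^2(\Omega;C([0,T];L^2(G)))\cap L^p(\Omega\times(0,T);V)
\end{equation}
satisfying \eqref{eq:int} in $V^*$. Conversely, every weak solution lies in
$L^p(\Omega\times(0,T);V)$ and satisfies \eqref{eq:int} in $V^*$, so it has an
$L^2$-continuous version \cite[Theorem~4.2.5]{PR}. Hence the weak solution exists
and is unique. We always use the version \eqref{eq:class}.

We now set up the basic estimate. Fix $\eta\in C_0^\infty(G)$ with $0\le\eta\le1$,
put $K=\supp\eta$, and let $0<h<\frac12\dist(K,\partial G)$. Define
\[
\Delta_h^\gamma v=\frac{v(\cdot+he_\gamma)-v}h,\qquad
\nabla_hv=(\Delta_h^\gamma v)_{\gamma=1}^d,\qquad
L_hv=(v,\eta\nabla_hv).
\]
A function $H$ of $z=(a,b)\in\R^D\times\R^{d\times D}$ is called \emph{admissible
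with constant $\kappa$} if it is convex and $C^2$, $DH(0)=0$, $D^2H$ is bounded,
and
\begin{equation}\label{eq:adm}
(1+|z|)\,|DH(z)|+(1+|z|)^2|D^2H(z)|\le\kappa H(z).
\end{equation}
Let $H_a$ and $H_{b_\gamma}$ denote its partial gradients. For $v\in L^2(G)$ and
$v\in V$, respectively, set
\begin{align}
\Psi_h(v)&=\int_GH(L_hv)\,dx,\notag\\
\D_h(v)&=\int_G\Big\{S(\nabla v):\nabla\big[H_a(L_hv)\big]
+\sum_\gamma\Delta_h^\gamma S(\nabla v):\nabla\big[\eta H_{b_\gamma}(L_hv)\big]\Big\}\,dx .
\label{eq:Dh}
\end{align}
We write $\D_h^\pm$ for the positive and negative parts of $\D_h$.

\begin{lemma}\label{lem:ito}
If $H$ is admissible with constant $\kappa$, the weak solution satisfies
\[
\E\bigg[\sup_{t\in[0,T]}\Psi_h(u(t))+\int_0^T\D_h^+(u)\,dt\bigg]
\le c\,\E\bigg[\Psi_h(u_0)+\int_0^T\D_h^-(u)\,dt\bigg],
\]
where $c$ depends only on $\kappa$, $d$, $T$ and the constant in \eqref{eq:phi}.
\end{lemma}

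\begin{proof}
The gradient of $\Psi_h$ in $L^2(G)$ is
\[
\Psi_h'(v)=H_a(L_hv)-\sum_\gamma\Delta_{-h}^\gamma\big[\eta H_{b_\gamma}(L_hv)\big].
\]
Since $DH$ is $C^1$, is Lipschitz and vanishes at $0$, the map $\Psi_h':V\to V$ is
continuous and has linear growth. Summation by parts gives
$\D_h(v)=-\langle Av,\Psi_h'(v)\rangle$.

\emph{Step 1: It\^o's inequality.} Put $G_k=L_h[g_k(\cdot,u)]$, and for a process
$y$ let
\[
M_t(y)=\sum_k\int_0^t\!\!\int_GDH(L_hy)\cdot G_k\,dx\,d\beta_k,\qquad
J_t(y)=\frac12\sum_k\int_0^t\!\!\int_GD^2H(L_hy)(G_k,G_k)\,dx\,d\sigma .
\]
We claim that, a.s.\ for all $t$,
\begin{equation}\label{eq:ito}
\Psi_h(u(t))+\int_0^t\D_h(u)\,d\sigma\le\Psi_h(u_0)+M_t(u)+J_t(u).
\end{equation}
We use the following fact about processes in $L^p(\Omega\times(0,T);V)$, see
\cite[Lemma~4.2.6]{PR}. There are nested partitions $0=t_0<\dots<t_n=T$ with mesh
tending to $0$ such that $u(t_i)\in V$ a.s.\ for $0<i<n$, and
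$\tilde u=\sum_{0<i<n}1_{[t_{i-1},t_i)}u(t_i)$ converges to $u$ in
$L^p(\Omega\times(0,T);V)$.

On $(t_{i-1},t_i]$ let $y(t)=u(t_{i-1})+\int_{t_{i-1}}^t\Phi(u)\,dW$. Then
$u(t_i)-y(t_i)=\int_{t_{i-1}}^{t_i}Au\,d\sigma$, so convexity gives
\[
\Psi_h(u(t_i))-\Psi_h(y(t_i))
\le\int_{t_{i-1}}^{t_i}\langle Au,\Psi_h'(\tilde u)\rangle\,d\sigma,\qquad 0<i<n.
\]
By the finite-dimensional It\^o formula for a.e.\ $x$ and the stochastic Fubini
theorem, $\Psi_h(y(t_i))-\Psi_h(u(t_{i-1}))$ is the increment of $M(y)+J(y)$ over
$[t_{i-1},t_i]$. Adding up, we obtain at each partition point $t<T$
\[
\Psi_h(u(t))\le\Psi_h(u_0)+\int_0^t\langle Au,\Psi_h'(\tilde u)\rangle\,d\sigma
+M_t(y)+J_t(y).
\]
Now refine the partition. Then $\Psi_h'(\tilde u)\to\Psi_h'(u)$ in
$L^p(\Omega\times(0,T);V)$, while $Au\in L^{p'}(\Omega\times(0,T);V^*)$. By path
continuity, $\sup_t\|y-u\|_2\to0$ a.s. As $D^2H$ is bounded and continuous,
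$M_t(y)\to M_t(u)$ and $J_t(y)\to J_t(u)$ in probability. This proves
\eqref{eq:ito} for a dense set of times, and hence for all $t$ by continuity.

\emph{Step 2: Gronwall's lemma.} In $\Delta_h^\gamma[g_k(\cdot,u)]$, vary the two
arguments of $g_k$ one at a time. Then \eqref{eq:phi} gives
$\sum_k|G_k|^2\le c\,(1+|L_hu|^2)$, with $c$ independent of $h$. Put
$X_t=\Psi_h(u(t))$. By \eqref{eq:adm} and Minkowski's inequality,
\[
J_t(u)\le c\int_0^tX_\sigma\,d\sigma,\qquad
\langle M(u)\rangle_t\le c\int_0^tX_\sigma^2\,d\sigma .
\]
The Burkholder--Davis--Gundy and Young inequalities yield
\[
\E\sup_{[0,t]}|M(u)|\le\frac14\,\E\sup_{[0,t]}X+c\,\E\int_0^tX_\sigma\,d\sigma .
\]
We have $\E\sup_{[0,T]}X<\infty$ by \eqref{eq:class}, since $H$ grows at most
quadratically. So \eqref{eq:ito} implies
\[
\E\bigg[\sup_{[0,t]}X+\int_0^t\D_h^+(u)\,d\sigma\bigg]
\le c\,\E\bigg[X_0+\int_0^T\D_h^-(u)\,d\sigma+\int_0^tX_\sigma\,d\sigma\bigg],
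\]
and Gronwall's lemma finishes the proof.
\end{proof}

\section{Regularity for $1<p<\infty$}\label{sec:A}

\begin{theorem}[Regularity]\label{thm:A}
Assume \eqref{eq:phi}, \eqref{eq:S} and
$u_0\in L^2(\Omega,\F_0;\mathring W^{1,2}(G))$. Then the unique weak solution of
\eqref{eq:spde} is a strong solution, and \eqref{eq:A} holds for all $G'\Subset G$.
\end{theorem}

\begin{proof}
Choose $\eta=1$ on $G'$ and $H(z)=\frac12(1+|z|^2)$. For $v\in V$ write
$S=S(\nabla v)$ and $F=F(\nabla v)$. By \eqref{eq:SF},
\[
\D_h(v)\ge c^{-1}\int_G\eta^2|\nabla_hF|^2\,dx-\sum_\gamma|E_\gamma|,\qquad
E_\gamma=\int_K\Delta_h^\gamma S:(\nabla\eta^2\otimes\Delta_h^\gamma v)\,dx .
\]
Fix $\gamma$, and define on $K$
\begin{gather*}
\mu_\gamma=1+|\nabla v|+|\nabla v(\cdot+he_\gamma)|,\qquad
\bar S=\int_0^1S(\nabla v(\cdot+\theta he_\gamma))\,d\theta,\\
B=\mu_\gamma+|\Delta_h^\gamma v|+|\bar S|^{\frac1{p-1}} .
\end{gather*}
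Then $\int_KB^p\,dx\le c\int_G(1+|\nabla v|^p)\,dx$. We claim that
\begin{equation}\label{eq:E}
|E_\gamma|\le c\int_K\big(\eta\,|\Delta_h^\gamma F|\,B^{p/2}+B^p\big)\,dx .
\end{equation}
For $p\ge2$ this follows from
$|\Delta_h^\gamma S|\le c\,\mu_\gamma^{(p-2)/2}|\Delta_h^\gamma F|$. For $p<2$ we use
$\Delta_h^\gamma S=\partial_\gamma\bar S$ and integrate by parts:
\[
|E_\gamma|\le c\int_K|\bar S|\,\big(\eta|\Delta_h^\gamma\nabla v|+|\Delta_h^\gamma v|\big)\,dx .
\]
Here $|\bar S|\le B^{p-1}$ and
$|\Delta_h^\gamma\nabla v|\le c\,B^{(2-p)/2}|\Delta_h^\gamma F|$, which gives
\eqref{eq:E} again. By Young's inequality,
\[
\D_h(v)\ge c^{-1}\int_G\eta^2|\nabla_hF|^2\,dx-c\int_G(1+|\nabla v|^p)\,dx ,
\]
with $c$ independent of $h$. Lemma~\ref{lem:ito} now shows that
\begin{multline*}
\E\bigg[\sup_{t\in[0,T]}\int_{G'}|\nabla_hu(t)|^2\,dx
+\int_0^T\!\!\int_{G'}|\nabla_hF(\nabla u)|^2\,dx\,dt\bigg]\\
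\le c\,\E\bigg[1+\|u_0\|_{W^{1,2}}^2+\int_\Q|\nabla u|^p\,dx\,dt\bigg].
\end{multline*}
The right-hand side is finite by \eqref{eq:class}. Let $h\to0$ along a sequence.
Fatou's lemma and the difference quotient criterion for Sobolev functions give
\eqref{eq:A}.

Both $\nabla u$ and $S(\nabla u)$ are $C^1$-functions of $F(\nabla u)$. The chain
rule along almost every line shows that they are weakly differentiable in $x$,
that $\partial_\gamma S(\nabla u)=DS(\nabla u)\partial_\gamma\nabla u$, and that
\begin{equation}\label{eq:W11}
|\nabla^2u|+|\nabla S(\nabla u)|\le c\,(1+|\nabla u|)^{p/2}|\nabla F(\nabla u)|
\in L^1(\Omega\times(0,T)\times G').
\end{equation}
Thus all terms in \eqref{eq:int} are locally integrable functions, and $u$ is a
strong solution.
\end{proof}

\section{Uhlenbeck structure}\label{sec:B}

In this section we assume that
\begin{equation}\label{eq:nu}
D=1,\qquad\text{or}\qquad S(\xi)=\nu(|\xi|)\xi\ \text{ with a $C^1$-function }\nu\ge0 .
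\end{equation}

\begin{theorem}[Higher integrability]\label{thm:B}
Assume \eqref{eq:phi}, \eqref{eq:S} and \eqref{eq:nu}, with any $p\in(1,\infty)$.
Let $q\ge2$ and $u_0\in L^q(\Omega,\F_0;\mathring W^{1,q}(G))$. Then \eqref{eq:B}
holds for all $G'\Subset G$, with $c$ independent of $u_0$. In particular, if the
assumption on $u_0$ holds for all $q<\infty$, then
\[
\E\bigg[\int_0^T\!\!\int_{G'}|\nabla u|^q\,dx\,dt\bigg]<\infty
\qquad\text{for all $q<\infty$ and all $G'\Subset G$.}
\]
\end{theorem}

We first truncate the powers in \eqref{eq:lyap}. For $\alpha=\frac q2-1$ and
$\eps>0$ put
\[
m(s)=\Big(\frac s{1+\eps s}\Big)^{\alpha},\qquad
\psi(s)=\frac12\int_0^sm(\tau)\,d\tau .
\]
Then $m$ is bounded, and $\psi(s)\uparrow s^{q/2}/q$ as $\eps\downarrow0$. Moreover,
\begin{equation}\label{eq:m}
0\le s\,m'(s)\le\alpha\,m(s),\qquad
m(ks)\le k^\alpha m(s)\ \ (k\ge1),\qquad s\,m(s)\le q\,\psi(s).
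\end{equation}
The first property is a direct computation, and the other two follow from it by
integration. For $N\ge0$ let
\begin{equation}\label{eq:H}
H(a,b)=\psi(1+|a|^2+|b|^2)+N\psi(1+|a|^2).
\end{equation}
This function is convex. With $s=1+|z|^2$, \eqref{eq:m} gives
$|DH(z)|\le c\,m(s)|z|$, $|D^2H(z)|\le c\,m(s)$ and $s\,m(s)\le qH(z)$. Hence $H$ is
admissible, with a constant that does not depend on $\eps$.

The next lemma says that, for this $H$, the integrand of \eqref{eq:Dh} is
nonnegative once difference quotients are replaced by derivatives.

\begin{lemma}\label{lem:bern}
There are $\delta\in(0,1]$ and $N\ge0$, depending only on
$p,q,\lambda,\Lambda,d,D$, with the following property. Let $|\nabla\eta|\le\delta$
and $v\in W^{2,1}_{loc}(G)$, and put
\[
S=S(\nabla v),\qquad s_0=1+|v|^2,\qquad s=s_0+\eta^2|\nabla v|^2 .
\]
Then, with derivatives computed by the chain rule, a.e.\ in $G$
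\[
I(v):=S:\nabla\big[(m(s)+Nm(s_0))v\big]
+\sum_\gamma\partial_\gamma S:\nabla\big[\eta^2m(s)\partial_\gamma v\big]\ge0 .
\]
\end{lemma}

\begin{proof}
Write $w=|\nabla v|$ and $Y=\nabla(w^2)$. Assumption \eqref{eq:nu} is used only to
obtain
\begin{equation}\label{eq:sign}
S:(\nabla|v|^2\otimes v)\ge0,\qquad
\sum_\gamma\partial_\gamma S:(Y\otimes\partial_\gamma v)\ge0 .
\end{equation}
If $D=1$, these expressions equal $2v^2S\cdot\nabla v$ and $\frac12DS(\nabla v)(Y,Y)$.
If $S=\nu(w)\nabla v$, the first equals $\frac12\nu\,|\nabla|v|^2|^2$. The second
vanishes where $w=0$, and elsewhere it equals
\[
\frac\nu2|Y|^2+\frac{\nu'}{2w}\Big|\sum_jY_j\partial_jv\Big|^2
\ge\frac12\min\{\nu,\nu+w\nu'\}\,|Y|^2 .
\]
This is nonnegative, because $\nu+w\nu'=w^{-2}DS(\nabla v)(\nabla v,\nabla v)>0$.
So \eqref{eq:sign} holds.

Put $\vartheta=(1+w)^{p-2}$. By \eqref{eq:S} and \eqref{eq:SF}, there is
$\lambda_0>0$ with
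\[
S:\nabla v\ge\lambda_0\vartheta w^2,\qquad
\sum_\gamma\partial_\gamma S:\partial_\gamma\nabla v\ge\lambda_0\vartheta|\nabla^2v|^2,
\]
and we have $|S|\le c\,\vartheta w$ and $|\nabla S|\le c\,\vartheta|\nabla^2v|$.
Split $I(v)=I_1+NI_0$, where $I_0=S:\nabla[m(s_0)v]$. The first inequality in
\eqref{eq:sign} gives
\begin{equation}\label{eq:I0}
I_0\ge\lambda_0\,m(s_0)\,\vartheta w^2 .
\end{equation}
The remaining part is
\begin{align*}
I_1={}&m(s)\Big[S:\nabla v+\eta^2\sum_\gamma\partial_\gamma S:\partial_\gamma\nabla v
+2\eta\sum_\gamma\partial_\gamma S:(\nabla\eta\otimes\partial_\gamma v)\Big]\\
&+m'(s)\Big[S:(\nabla s\otimes v)
+\eta^2\sum_\gamma\partial_\gamma S:(\nabla s\otimes\partial_\gamma v)\Big].
\end{align*}
Let $P=\eta|\nabla^2v|$ and $\rho=|v|/\sqrt s\le1$. The first bracket is at least
$\vartheta\,[\lambda_0(w^2+P^2)-c\,\delta wP]$. For the second, write
$\nabla s=\eta^2Y+R$ with $R=\nabla|v|^2+2\eta w^2\nabla\eta$. Since
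$\eta w\le\sqrt s$,
\[
|\eta^2Y|\le2\sqrt s\,P,\qquad |R|\le2\sqrt s\,(\rho+\delta)\,w .
\]
In the last sum, the contribution of $\eta^2Y$ is nonnegative by \eqref{eq:sign}.
So the second bracket is at least
\[
-|S|\,|\nabla s|\,|v|-\eta^2|\nabla S|\,|R|\,w
\ge-c\,s\,\vartheta\,(\rho+\delta)\,w\,(w+P).
\]
Now use $0\le sm'\le\alpha m$, Young's inequality and $\rho+\delta\le2$:
\begin{align*}
I_1&\ge m(s)\,\vartheta\,\big[\lambda_0(w^2+P^2)-c\,(\rho+\delta)\,w\,(w+P)\big]\\
&\ge m(s)\,\vartheta w^2\,\big[\lambda_0-c_1(\rho+\delta)\big],
\end{align*}
where $c_1$ depends only on $p,q,\lambda,\Lambda,d,D$. Choose
\[
\delta=\min\{1,\lambda_0/(2c_1)\},\qquad N=2c_1\delta^{-2\alpha}/\lambda_0 .
\]
Where $\rho\le\delta$, we have $I_1\ge0$. Where $\rho>\delta$, we have
$s\le\delta^{-2}s_0$, so \eqref{eq:m} and \eqref{eq:I0} give
\[
I_1\ge-2c_1\delta^{-2\alpha}m(s_0)\,\vartheta w^2\ge-NI_0 .
\]
In both cases $I(v)\ge0$.
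\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\delta$ and $N$ from Lemma~\ref{lem:bern}, and $H$ from \eqref{eq:H}.
Multiplying a standard cut-off function by a small number, we find $\eta$ with
$|\nabla\eta|\le\delta$ that equals a positive constant on $G'$. We claim that, for
fixed $\eps$,
\begin{equation}\label{eq:lim}
\lim_{h\to0}\E\int_0^T\D_h^-(u)\,dt=0 .
\end{equation}

Let $I_h$ be the integrand in \eqref{eq:Dh} for $v=u$, and write $S=S(\nabla u)$,
$F=F(\nabla u)$. Outside $K$ we have $I_h=I(u)$. On $\Omega\times(0,T)\times K$, the
difference quotients of $u$, $\nabla u$ and $S$ converge in $L^1$ to the
corresponding derivatives, by \eqref{eq:W11}. Hence $I_h\to I(u)$ in measure.

To find a majorant, let $r=\max\{p,2\}$ and $B_h=|\nabla_hu|+\sum_\gamma\mu_\gamma$,
with $\mu_\gamma$ as in Section~\ref{sec:A}. Since $D^2H$ is bounded and
$|H_b(a,b)|\le c(\eps)|b|$,
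\[
|I_h|\le c(\eps)\,\big(|S|+|\nabla_hS|\big)\big(B_h+|\nabla_h\nabla u|\big).
\]
By \eqref{eq:SF} and $|S|\le c\,\mu_\gamma^{p-1}$,
\[
|S|\,B_h\le c\,B_h^r,\qquad
|S|\,|\nabla_h\nabla u|+|\nabla_hS|\,B_h\le c\,B_h^{r/2}|\nabla_hF| .
\]
Inequality \eqref{eq:three} with $\xi=\nabla u(x)$ handles the last product,
including the terms that mix two directions:
\[
|\nabla_hS|\,|\nabla_h\nabla u|\le c\,|\nabla_hF|^2 .
\]
Thus $|I_h|\le c(\eps)(B_h^r+|\nabla_hF|^2)$. By \eqref{eq:class} and
Theorem~\ref{thm:A}, we have $\nabla u\in L^r$ and $\nabla F\in L^2$ on
$\Omega\times(0,T)\times G''$ for every $G''\Subset G$. So this majorant converges in
$L^1(\Omega\times(0,T)\times K)$ as $h\to0$. By Vitali's theorem, $I_h-I(u)\to0$ in
$L^1(\Omega\times\Q)$. Since $I(u)\ge0$ by Lemma~\ref{lem:bern}, \eqref{eq:lim}
follows.

We have $\Psi_h(u_0)\le c\,(1+\|u_0\|_{W^{1,q}}^q)$, uniformly in $h$ and $\eps$. By
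Theorem~\ref{thm:A}, a.s.\ $\eta\nabla_hu(t)\to\eta\nabla u(t)$ in $L^2(G)$ for every
$t$. Lemma~\ref{lem:ito}, \eqref{eq:lim} and Fatou's lemma therefore give
\[
\E\bigg[\sup_{t\in[0,T]}\int_G\psi\big(1+|u(t)|^2+\eta^2|\nabla u(t)|^2\big)\,dx\bigg]
\le c\,\E\Big[1+\|u_0\|_{W^{1,q}}^q\Big],
\]
with $c$ independent of $\eps$. Letting $\eps\downarrow0$, we obtain \eqref{eq:B} by
monotone convergence.
\end{proof}

\begin{remark}
The last display also bounds $\E\sup_t\int_G|u(t)|^q\,dx$, which in \cite{Br} is
proved separately beforehand. The constants $\delta$ and $N$ degenerate as
$q\to\infty$, so the argument does not decide the question, raised in \cite{Br},
whether $\nabla u$ is locally bounded.
\end{remark}

\end{document}
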